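# Path-space Markov properties for SDEs with interacting diffusion coefficients or degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker, Ramanan and Wu proved that the trajectories of diffusions interacting on a graph form a second-order Markov random field, provided that the diffusion coefficients do not interact. They left the interacting case open. We settle it for elliptic $C^2$ diffusion coefficients, on finite graphs and on infinite graphs of bounded degree. We also prove that $d$-separation implies conditional independence of sample paths in three classes of cyclic systems. These include Lipschitz ODEs with random data, degenerate and Lévy-driven equations, and elliptic diffusions with feedback in the volatility. A counterexample shows that Lipschitz continuity cannot be replaced by Hölder continuity and unique solvability.

## 1. Introduction

Suppose that each equation in a system of SDEs involves only some of the coordinates. Which conditional independences between whole sample paths does this force? For the Euler scheme the answer follows from the theory of acyclic graphical models. But conditional independence does not in general survive a limit.

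### 1.1 Previous results

**Random fields.** Let $\partial A$ be the set of vertices at distance one from $A$, and $\partial^2A$ the set at distance one or two. A random field is a *second-order Markov random field* (2-MRF) if, for every finite $A$, its restrictions to $A$ and to $V\setminus(A\cup\partial^2A)$ are independent given its restriction to $\partial^2A$.

Lacker, Ramanan and Wu [10] showed that this property passes from initial values to trajectories when the diffusion coefficient of each vertex is invertible and depends on that vertex alone. They note that earlier work, including [3, 6], also excludes interaction in the diffusion coefficients, and that "the general case seems out of reach of our approach" [10, §2.1]. The obstacle is that quadratic variations reveal functions of the neighbours exactly, so there is in general no product reference measure. Related results cover additive Gaussian noise such as fractional Brownian motion [9] and countable-state jump processes [8].

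**Directed graphs with cycles.** Boeken and Mooij [2] proved a Markov property for Lipschitz semimartingale SDEs in terms of $\sigma$-separation. They obtained the stronger $d$-separation Markov property for a class of SDEs with additive Brownian noise.

**Local independence.** The global Markov property for local independence was proved for constant diagonal diffusion matrices in [14]. Mogensen and Hansen [13] conjectured it for correlated noise and proved it for Ornstein–Uhlenbeck processes. A Markov property for local independence is also derived in [2].

### 1.2 New results

Fix $T<\infty$. For a vertex set $D$, write $X^D$ for the paths $(X^v_t)_{v\in D,\,t\le T}$. Each $X^v_t$ is finite-dimensional.

**Theorem 1.** Consider an undirected graph on $V$, and let $p(v)$ consist of $v$ and its neighbours. Let
$$dX^v_t=b_v(X_t^{p(v)})\,dt+\sigma_v(X_t^{p(v)})\,dW^v_t ,$$
where the $W^v$ are independent standard Brownian motions, independent of $X_0$. Suppose that each $\sigma_v$ is $C^2$ and that $\sigma_v\sigma_v^\top$ is everywhere positive definite. Assume one of the following.

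- **(i)** $V$ is finite, the $b_v$ are locally Lipschitz, and the solution does not explode on $[0,T]$.
- **(ii)** $V$ is countable, degrees and dimensions are bounded, all $b_v,\sigma_v$ have a common Lipschitz constant, and $\sup_v\big(|b_v(0)|+|\sigma_v(0)|+E|X^v_0|^4\big)<\infty$. Here $X$ is the unique solution with uniformly bounded fourth moments.

If $X_0$ is a 2-MRF, then the paths $(X^v)_{v\in V}$ form a 2-MRF.

For the second theorem, let $G$ be a finite graph on $V$ with directed and bidirected edges. Directed cycles are allowed. Put $p(v)=\mathrm{pa}(v)\cup\{v\}$, and let $\mathrm{an}(C)$ consist of $C$ and its ancestors.

An interior vertex of a walk is a *collider* if both adjacent edges have an arrowhead there, and a *non-collider* otherwise. A walk is *open given $C$* if all its colliders lie in $\mathrm{an}(C)$ and none of its non-colliders lies in $C$. For disjoint $A,B,C$, the set $C$ *$d$-separates* $A$ and $B$ if no walk from $A$ to $B$ is open given $C$.

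Each vertex has an input $U^v$ with values in a standard Borel space. We assume
$$U^D\perp\!\!\!\perp U^{D'}\quad\text{if $D,D'$ are disjoint and no bidirected edge joins them.}\tag{1}$$

We consider three types of system.

**Type (a): arbitrary additive noise.** Here
$$X^v_t=N^v_t+\int_0^t b_v(s,X^{p(v)},U^v)\,ds ,$$
where $N^v$ is any càdlàg process determined by $U^v$. It may be constant in time, and need not be a semimartingale. The drift is measurable and, for a finite measurable function $L$,
$$|b_v(s,0,u)|\le L(u),\qquad |b_v(s,x,u)-b_v(s,x',u)|\le L(u)\sup_{r\le s}|x_r-x'_r| .$$

In the other two types,
$$dX^v_t=b_v(X_t^{p(v)})\,dt+\sigma_v(X_{t-}^{p(v)})\,dZ^v_t,\qquad U^v=(X_0^v,Z^v).$$
The process $Z=(Z^v)_v$ is a Lévy process independent of $X_0$. The coefficients are locally Lipschitz, and the solution does not explode on $[0,T]$.

**Type (b): feedback through the drift.** The coefficient $\sigma_v$ does not depend on $x^u$ when $u\ne v$ lies in the same strongly connected component as $v$. No nondegeneracy is assumed.

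**Type (c): arbitrary feedback, elliptic on $C$.** The process $Z$ is a Brownian motion with covariance $(\Lambda_{uv})$, possibly singular. For $v$ in the conditioning set $C$, the coefficient $\sigma_v$ is twice continuously differentiable. The block matrix $(\sigma_u\Lambda_{uv}\sigma_v^\top)_{u,v\in C}$ is everywhere positive definite.

**Theorem 2.** In a system of type (a), (b) or (c), if $C$ $d$-separates $A$ and $B$, then $X^A\perp\!\!\!\perp X^B\mid X^C$.

Draw a loop $v\to v$ whenever $b_v$ depends on $x^v$. Say that $v$ is *$\mu$-separated* from $A$ given $C$ if no walk that is open given $C$ starts in $A\setminus C$ and ends with a directed edge into $v$. This is the definition of [13], with their blunt edges read as our bidirected edges. Let $(\mathcal F^D_t)$ be the completed right-continuous filtration of $X^D$.

**Corollary 3.** In the same systems, suppose that $v$ is $\mu$-separated from $A$ given $C$. If $t<T$ and the drift $\lambda^v_t$ of $X^v$ is integrable, then
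$$E[\lambda^v_t\mid\mathcal F_t^{A\cup C}]=E[\lambda^v_t\mid\mathcal F_t^{C}].$$

In particular, the property conjectured in [13] holds for the canonical graph of every regular Itô diffusion with $C^1$ drift and independent initial coordinates.

**Proposition 4.** There is a uniquely solvable system of ODEs with independent random initial values for which the conclusion of Theorem 2 fails. Its drift is bounded and continuous, and is Hölder in the state of every order less than one, uniformly in time.

**Limits of the results.** We do not treat volatility feedback between distinct vertices when it is jump-driven, or when it is degenerate or merely Lipschitz on $C$. We do not treat infinite conditioning sets. For non-interacting diffusion coefficients, [10] allows rougher coefficients than Theorem 1 does.

### 1.3 Method

We start from three ideas of Sokol and Hansen [15]. One intervenes in an SDE by substituting for a coordinate while keeping the driving noise. One studies the SDE as a limit of finite acyclic systems of equations. And one may change the square root of the diffusion matrix, since the generator is what matters.

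We divide the system between two parties, who exchange finitely many noisy messages about the conditioning path. Each party predicts its own messages by solving a postintervention SDE, in which the other party's coordinates are replaced by their current estimates. The prediction errors bound the conditional mutual information created between the parties. On an interval of length $\tau$ the bound is $O(\tau^2)$, uniformly as the message noise vanishes. Summing over short intervals gives zero.

The bookkeeping extends a standard argument from secret-key agreement [1, 12]. Section 5 adapts the binary-tree mechanism of differential privacy [4, 7].

## 2. Reduction to two parties

"Is a function of" means measurable with respect to the completed $\sigma$-field. We write $\|\cdot\|_q$ for the $L^q(P)$ norm.

Call a partition $V=V_1\sqcup V_2$ *split along $C$* if $p(v)\subset V_i\cup C$ for every $v\in V_i$, $i=1,2$. Put $U_i=U^{V_i}$ and $Y=X^C$. We regard the systems of Theorem 1 as being of type (c), with $Z=W$.

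**Proposition 5.** Consider a system of type (a), (b) or (c), split along a finite set $C$. Suppose that $U_1\perp\!\!\!\perp U_2\mid Y_0$ and, for types (b) and (c), that $Z^{V_1}\perp\!\!\!\perp Z^{V_2}$. Then $X^{V_1}\perp\!\!\!\perp X^{V_2}\mid Y$.

*Proof of Theorem 1 from Proposition 5.* For finite $A$, take $C=\partial^2A$, $V_1=A\cup\partial A$ and $V_2=V\setminus V_1$. This partition is split along $C$. The 2-MRF property of $X_0$ and the independence of the noises give the remaining hypotheses. ∎

*Proof of Theorem 2 from Proposition 5.* We use the pruning criterion familiar from acyclic graphs [5]. The subsystem on $\mathrm{an}(A\cup B\cup C)$ is autonomous, so we may assume that this set is $V$. Delete all directed edges leaving vertices of $C$. Let $V_1$ be the union of the resulting connected components that meet $A$, and let $V_2=V\setminus V_1$.

Suppose that $V_1$ meets $B$. Then $G$ contains a walk from $A$ to $B$ with no non-collider in $C$. Choose such a walk with the fewest colliders outside $\mathrm{an}(C)$. If $u$ is one of these colliders, there is a directed path from $u$ to $A$ or to $B$, and it avoids $C$. Replacing the corresponding side of the walk by this path reduces their number. So there is no such collider, and the walk is open. This is a contradiction.

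Hence $B\subset V_2$. Every edge between $V_1$ and $V_2$ is a directed edge leaving a vertex of $C$. Thus the partition is split along $C$, and $U_1\perp\!\!\!\perp U_2$ by (1). Since $Y_0$ consists of a function of $U_1$ and a function of $U_2$, independence also holds given $Y_0$. ∎

The proof of Proposition 5 occupies the rest of this section and Sections 3–7.

### Localization

Conditional independence is closed under convergence in total variation [11]. Here is the argument in the form we need. Suppose that $(F_n,G_n,R_n)=(F,G,R)$ with probability tending to one, and that $F_n\perp\!\!\!\perp G_n\mid R_n$. For bounded $f$, write $E[f(F_n)\mid G_n,R_n]=g_n(R_n)$ with $|g_n|\le\sup|f|$. Then
$$\sup_{|k|\le1}\big|E[(f(F)-g_n(R))\,k(G,R)]\big|\to0 .$$
So $g_n(R)\to E[f(F)\mid G,R]$ in $L^1$, and the limit is a function of $R$.

We may therefore make the following truncations at a level $\kappa$. By uniqueness, each leaves the solution unchanged with probability tending to one as $\kappa\to\infty$.

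- In type (a), project $b_v$ onto the ball of radius $\kappa$, and set it to zero if $L(U^v)>\kappa$.
- In types (b) and (c), apply a smooth function $\chi_\kappa$ to every scalar argument of the coefficients. Choose $\chi_\kappa$ to be the identity on $[-\kappa,\kappa]$ and to have compactly supported derivative. In Theorem 1(ii), do this only for the coefficients of vertices in $C$.
- In type (b), also remove from each $Z^{V_i}$ its jumps larger than $\kappa$.

All coefficients are now uniformly Lipschitz, and $Z$ is square integrable. The coefficients are bounded, except at vertices outside $C$ in Theorem 1(ii). In type (c), the diffusion matrix of $Y$ is uniformly positive definite and has bounded derivatives up to order two.

From now on, $K$ denotes constants depending only on the truncated system and $T$.

### What a party can compute

The coordinates in $V_i\setminus C$ solve Lipschitz equations whose only inputs are $U_i$ and $Y$. Picard iteration therefore shows that
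$$X^{V_i}_{[0,t]}\ \text{ is a function of }\ (U_i,Y_{[0,t]}).\tag{2}$$
Here we use that the stochastic integrals are limits in probability of Riemann sums. The same holds when $Y$ is replaced by another adapted càdlàg input. By (2), it suffices to prove $U_1\perp\!\!\!\perp U_2\mid Y$.

## 3. Two lemmas on information

Write $\mathcal I(R)=I(U_1;U_2\mid R)\in[0,\infty]$ for conditional mutual information. We use the following standard facts [17]. It vanishes exactly under conditional independence. It satisfies the chain rule. It is the supremum of $I(\alpha;\beta\mid R)$ over finite-valued functions $\alpha$ of $U_1$ and $\beta$ of $U_2$.

**Lemma 6 (cost of a message).** Let $S=m+s\zeta$, where $s>0$ is constant and $\zeta$ is a standard Gaussian vector independent of $(U_1,U_2,R,m)$. If $\tilde m$ is a function of $(U_i,R)$ for one $i$, then
$$\mathcal I(R,S)\le\mathcal I(R)+\frac{E|m-\tilde m|^2}{2s^2}.$$
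The same holds for paths started at zero, with $\zeta$ a Brownian motion and $|f|^2=\int|\dot f|^2$. Adding a function of $(U_i,R)$ to the conditioning, without noise, does not increase $\mathcal I$.

*Proof.* Take $i=1$. By the chain rule,
$$I(U_1;U_2\mid R,S)\le I(U_1,S;U_2\mid R)=\mathcal I(R)+I(S;U_2\mid U_1,R).$$
This proves the last assertion. For the others, put $\Delta=m-\tilde m$. The last term equals $I(\Delta+s\zeta;U_2\mid U_1,R)$, which is at most $I(\Delta+s\zeta;\,U_1,U_2,R,\Delta)$. This in turn is at most the expected relative entropy of the conditional law of $\Delta+s\zeta$ with respect to the law of $s\zeta$. By the Gaussian shift formula, or the Cameron–Martin formula for paths, that expectation is $E|\Delta|^2/(2s^2)$. ∎

We call $\tilde m$ party $i$'s *prediction* of the message, and the last term in the lemma its *cost*. Costs add along a finite sequence of messages. Each prediction may use all earlier messages.

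**Lemma 7 (removing the noise).** Let $R$ and a càdlàg process $Y'$ be functions of $(U_1,U_2)$. Let $S_n$ be a function of $(R,Y',\zeta_n)$, where $\zeta_n$ is independent of $(U_1,U_2)$. Suppose that each $Y'_s$ is a limit in probability of functions of $(R,S_n)$. Then
$$\mathcal I(R,Y')\le\liminf_n\mathcal I(R,S_n).$$

*Proof.* The variables $q\in L^1$ with $E[q\mid R,S_n]\to q$ in $L^1$ form a closed subspace. It contains $g(R)k(Y'_{s_1},\dots,Y'_{s_j})$ for bounded measurable $g$ and bounded continuous $k$. Hence it contains every integrable function of $(R,Y')$.

For $F\in\sigma(U_1,U_2)$, the independence of $\zeta_n$ now gives
$$P(F\mid R,S_n)=E\big[P(F\mid R,Y')\mid R,S_n\big]\to P(F\mid R,Y')\quad\text{in }L^1 .$$
For finite-valued $\alpha(U_1)$ and $\beta(U_2)$, mutual information is a bounded continuous function of the joint probabilities. Therefore
$$I(\alpha;\beta\mid R,Y')=\lim_n I(\alpha;\beta\mid R,S_n)\le\liminf_n\mathcal I(R,S_n).$$
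Take the supremum over $\alpha$ and $\beta$. ∎

In each case below we define $\varphi(t)=\mathcal I(R_t)$ for an increasing family of observations $R_t$, with $\varphi(0)=0$. We then prove
$$\varphi(t+\tau)\le\varphi(t)+K\tau^2\qquad(0<\tau\le1,\ t+\tau\le T).\tag{3}$$
Summing over an equal partition of $[0,T]$ gives $\varphi(T)\le KT\tau$. Hence $\varphi(T)=0$.

## 4. Type (a)

Let $R_t=Y_{[0,t]}$. Fix $t$, $\tau$ and $\varepsilon>0$. Let $W$ be an independent Brownian motion started from zero at time $t$, and set $W=0$ before $t$. Put $\hat Y=Y+\varepsilon W$ on $[0,t+\tau]$.

Party $i$ solves the equations of $V_i\setminus C$ with $\hat Y$ in place of $Y$. Call the result $\tilde X$, and set $\tilde X^C=\hat Y$. Gronwall's inequality gives, on the coordinates $V_i\cup C$,
$$\sup_{r\le s}|\tilde X_r-X_r|\le K\varepsilon\sup_{r\le s}|W_r| .$$
Let $b^i_s$ and $\tilde b^i_s$ be the drifts of the coordinates in $C\cap V_i$, evaluated along $X$ and $\tilde X$ respectively. Then
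$$E\int_t^{t+\tau}|b^i_s-\tilde b^i_s|^2\,ds\le K\varepsilon^2\tau^2 .\tag{4}$$

Divide $[t,t+\tau]$ into $m$ equal cells. Cell by cell, and for $i=1,2$, release the increment path of $\hat Y^{C\cap V_i}$ as a message. Party $i$ knows $N^{C\cap V_i}$. It predicts the message by replacing $b^i$ with the average of $\tilde b^i$ over the preceding cell, or with zero on the first cell. This average is a function of $U_i$, $R_t$ and earlier messages.

Write $\tilde b^{i,m}$ for the resulting step function. Lemma 6 gives
$$\mathcal I(R_t,\hat Y)\le\varphi(t)+\frac1{2\varepsilon^2}\sum_{i=1}^2E\int_t^{t+\tau}|b^i_s-\tilde b^{i,m}_s|^2\,ds .$$
As $m\to\infty$, the uniformly bounded functions $\tilde b^{i,m}$ converge to $\tilde b^i$ in $L^2(ds)$ along every path. By (4), $\mathcal I(R_t,\hat Y)\le\varphi(t)+K\tau^2$. Letting $\varepsilon\to0$ in Lemma 7 proves (3). ∎

## 5. A dyadic channel

With multiplicative noise, prediction errors have a martingale part and infinite Cameron–Martin norm. We therefore need a different channel.

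Fix $[t,t+\tau]$ and an integer $n\ge2$. Put
$$\delta=\tau/n,\qquad J=4n,\qquad h=\delta2^{-J},\qquad w_j=J^{-1}+2^{-j/2}\quad(0\le j\le J).$$
The weights satisfy
$$\sum_jw_j\le5,\qquad\sum_j\frac{2^{-j}}{w_j}\le4,\qquad\sum_j\frac1{w_j}\le20n^2 .\tag{5}$$

For $k=1,\dots,n$, the $k$th *block* is $[t+(k-1)\delta,\,t+k\delta)$. On it set $\varepsilon(s)=2^{k-2n}$, and put $\varepsilon(t+\tau)=2^{-n}$. Then $\varepsilon$ is nondecreasing, and
$$\sqrt h\le\varepsilon(s)\le2^{-n},\qquad\int_t^s\varepsilon(r)^q\,dr\le2\delta\,\varepsilon(s)^q\quad(q=1,2).\tag{6}$$

For each level $j\le J$, divide each block into $2^j$ equal cells. To *transmit* a process $M$ with $M_t=0$ means the following. For every level-$j$ cell with endpoints $r<r'$, release at time $r'$ the message
$$M_{r'}-M_r+\varepsilon(r)\sqrt{w_j}\,\zeta ,$$
with a fresh standard Gaussian vector $\zeta$. Simultaneous messages are released in a fixed order. We put all the auxiliary Gaussian variables in the initial $\sigma$-field, which does not affect stochastic integration.

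Let $\lfloor s\rfloor$ be the last point of the grid $t+h\mathbb N_0$ not exceeding $s$. The interval from $t$ to $\lfloor s\rfloor$ is a union of completed blocks and at most one cell of each level in the current block. Let $\hat M_s$ be the sum of the corresponding messages. It uses only messages released by time $s$. The difference $\hat M_s-M_{\lfloor s\rfloor}$ is a centred Gaussian vector. By (5) and the geometric growth of $\varepsilon$,
$$\|\hat M_s-M_{\lfloor s\rfloor}\|_4\le K\varepsilon(s).\tag{7}$$

**Lemma 8.** Suppose that $\tilde M_s$ is a function of $U_i$, $R_t$ and the messages released strictly before time $s$. Suppose also that
$$M_s-\tilde M_s=\int_t^s\beta_r\,dr+\int_t^s\gamma_r\,dZ_r$$
for a fixed square-integrable Lévy process $Z$. Then the total cost of transmitting $M$ is at most
$$K\int_t^{t+\tau}\frac{\delta\|\beta_r\|_2^2+n^2\|\gamma_r\|_2^2}{\varepsilon(r)^2}\,dr .$$

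*Proof.* Predict each increment of $M$ by that of $\tilde M$. On a level-$j$ cell $Q$, the mean squared error is at most
$$2\delta2^{-j}\int_Q\|\beta_r\|_2^2\,dr+K\int_Q\|\gamma_r\|_2^2\,dr .$$
Divide by $2w_j\varepsilon^2$, sum over cells and levels, and use (5). ∎

## 6. Type (b)

List the strongly connected components $D_1,D_2,\dots$ so that edges between them point forward. Put
$$R^{(q)}=\big(Y_0,\ X^{C\cap(D_1\cup\dots\cup D_q)}\big).$$
We prove $\mathcal I(R^{(q)})=0$ by induction on $q$. The case $q=0$ is a hypothesis, and the final case is the desired conclusion.

Assume the claim for $q$. Put $D=D_{q+1}$, $Y'=X^{C\cap D}$ and $R_t=(R^{(q)},Y'_{[0,t]})$. Then $\varphi(0)=0$, and it remains to prove (3).

Apply (2) to the autonomous subsystems formed by the first $q$ and the first $q+1$ components. It shows that $(U_i,R_t)$ determines $X_t^{V_i\cap D}$, as well as the whole paths of all parents of $V_i\cap D$ outside $D$.

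For $i=1,2$, transmit
$$M^i_s=X_s^{C\cap D\cap V_i}-X_t^{C\cap D\cap V_i},$$
and put $\hat Y'=Y'_t+(\hat M^1,\hat M^2)$. Since the coefficients are bounded, $\|Y'_s-Y'_{\lfloor s\rfloor}\|_2\le K\sqrt h$. By (6) and (7),
$$\|\hat Y'_s-Y'_s\|_2\le K\varepsilon(s).\tag{8}$$

Party $i$ solves all the equations of $V_i\cap D$, including those of its vertices in $C$, starting from the true state at time $t$. It replaces the other party's coordinates in $C\cap D$ by their estimates. By the assumption of type (b), these estimates enter only the drift.

Let $\Delta$ be the difference between this solution and $X^{V_i\cap D}$. The Lipschitz bounds, Minkowski's inequality and (8) give
$$\|\Delta_s\|_2^2\le K\int_t^s\|\Delta_r\|_2^2\,dr+K\Big(\int_t^s\varepsilon(r)\,dr\Big)^2 .$$
By (6) and Gronwall's inequality, $\|\Delta_s\|_2\le K\delta\,\varepsilon(s)$.

Let $\tilde M^i$ be the simulated counterpart of $M^i$. Lemma 8 applies with
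$$\|\beta_r\|_2\le K\varepsilon(r),\qquad\|\gamma_r\|_2\le K\delta\,\varepsilon(r).$$
The total cost is at most $K\tau(\delta+n^2\delta^2)\le K\tau^2$, uniformly in $n$.

The messages are functions of $Y'$ and independent noise, and (8) tends to zero as $n\to\infty$. Lemma 7 therefore gives (3). ∎

## 7. Type (c)

Write $X^i=X^{V_i}$, $Y^i=X^{C\cap V_i}$ and $i'=3-i$. The coefficients of $X^i$ are functions of $(X^i,Y^{i'})$. When $V$ is infinite, the $L^q$ norm of a family of coordinates means the supremum of their $L^q$ norms. Each coefficient depends on boundedly many coordinates, so the usual Lipschitz estimates hold in this norm.

### Step 1: A normal form

Enlarging the probability space if necessary, write
$$dY^i=b^i\,dt+a^i\,dW^i$$
with independent finite-dimensional standard Brownian motions $W^1,W^2$. For finite $V$, choose $W^i$ so that $Z^{V_i}$ is a linear image of it. In Theorem 1(ii), take $W^i=(W^v)_{v\in C\cap V_i}$.

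Put $\rho^i=(a^ia^{i\top})^{1/2}$ and $O^i=(\rho^i)^{-1}a^i$, so that $O^iO^{i\top}=\mathrm{Id}$. The function $\rho^i$, its inverse and its first two derivatives are bounded. With additional independent Brownian motions $\bar W^i$, define
$$dB^i=O^i\,dW^i,\qquad d\bar B^i=(\mathrm{Id}-O^{i\top}O^i)\,dW^i+O^{i\top}d\bar W^i .$$
In Theorem 1(ii), append the motions $W^v$, $v\in V_i\setminus C$, to $\bar B^i$.

By Lévy's characterization, $B^1,\bar B^1,B^2,\bar B^2$ are independent standard Brownian motions, independent of $X_0$. Moreover,
$$dW^i=O^{i\top}dB^i+(\mathrm{Id}-O^{i\top}O^i)\,d\bar B^i .$$
Hence $X^i$ solves a Lipschitz system driven by $(B^i,\bar B^i)$ with input $Y^{i'}$, and $dY^i=b^i\,dt+\rho^i\,dB^i$.

Next remove the drift of $Y$. The functions $\theta^i=(\rho^i)^{-1}b^i$ are bounded and Lipschitz. By Girsanov's theorem there is an equivalent measure $P'$ under which the processes $B^i+\int\theta^i\,ds$ and $\bar B^i$ are independent Brownian motions, independent of $X_0$. The law of $X_0$ is unchanged, and
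$$\frac{dP}{dP'}=\prod_{i=1}^2\exp\Big(\int_0^T\theta^i\cdot(\rho^i)^{-1}dY^i-\frac12\int_0^T|\theta^i|^2\,ds\Big).$$
The $i$th factor is a function of $(X^i,Y)$. By Bayes' formula, $X^1\perp\!\!\!\perp X^2\mid Y$ holds under $P$ if it holds under $P'$.

We now work under $P'$ and rename $B^i+\int\theta^i\,ds$ as $B^i$. The equations remain Lipschitz, and
$$dY^i_s=\rho^i(X^i_s,Y^{i'}_s)\,dB^i_s .$$
Redefine $U_i=(X^i_0,B^i,\bar B^i)$. Both (2) and $\mathcal I(Y_0)=0$ still hold.

### Step 2: What the observed path determines

Put
$$\Sigma^i_s=\rho^i(X^i_s,Y^{i'}_s),\qquad D^i_s=\partial_{y^{i'}}\rho^i(X^i_s,Y^{i'}_s).$$
The quadratic variation of $Y^i$ determines $\Sigma^i$, and hence also $B^i=\int(\Sigma^i)^{-1}dY^i$. Since $[X^i,B^{i'}]=0$, Itô's formula gives, for each entry of $\Sigma^i$,
$$d[\Sigma^i,B^{i'}]_s=D^i_s\,\Sigma^{i'}_s\,ds .$$
The matrix $\Sigma^{i'}$ is invertible, and all these processes are continuous. It follows that
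$$\Sigma^i,\ B^i\text{ and }D^i\text{ on }[0,s]\text{ are functions of }Y_{[0,s]}\qquad(s>0).\tag{9}$$
Thus the observed path determines the first-order effect of an error in $Y^{i'}$ on the volatility of $Y^i$. We will build this effect into the messages.

Let $R_t=(B^1,B^2,Y_{[0,t]})$, with the Brownian paths taken on all of $[0,T]$. The last assertion of Lemma 6 gives $\varphi(0)=0$. By (9), $\varphi(T)=\mathcal I(Y)$. It remains to prove (3).

### Step 3: The messages

Use the notation of Section 5, and put $\ell=\tau/n^2$. Take $n$ so large that $2^{-n}\le\sqrt\ell$. Let $[s]$ be the last point of the grid $t+\ell\mathbb N_0$ not exceeding $s$. Each block consists of $n$ cells of this grid, so $\varepsilon([s])=\varepsilon(s)$. Let $\pi$ be the projection onto the closed unit ball.

We construct estimates $\hat Y^i$, with errors $e^i=\hat Y^i-Y^i$. Define
$$\Theta^i_s=\Sigma^i_s+D^i_s\,\pi(e^{i'}_s),\qquad M^i_s=\int_t^s(\Theta^i_r-\Theta^i_{[r]})\,dB^i_r .$$
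For each $i$ there are two kinds of message.

1. The process $M^i$ is transmitted through the dyadic channel.
2. At each of the $n^2$ points $r<t+\tau$ of the $\ell$-grid, we release
$$\hat\Theta^i_r=\Theta^i_r+\delta^{-1/2}\varepsilon(r)\,\zeta^i_r ,$$
where $\zeta^i_r$ is a fresh matrix of independent standard Gaussians.

At equal times, all messages of the first kind are released first. The estimate is
$$\hat Y^i_s=Y^i_t+\int_t^s\hat\Theta^i_{[r]}\,dB^i_r+\hat M^i_s .$$

These definitions are recursive over the finitely many release times. Between two consecutive release times, $\hat Y$ is determined by $R_t$ and the messages already released. Together with $Y$, it then determines $\Theta$ and $M$ there.

All these processes are adapted, and $\Theta$ is bounded. By (9), the messages are functions of $R_t$, $Y_{[t,t+\tau]}$ and the auxiliary Gaussian variables.

### Step 4: Accuracy of the estimates

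The definitions give
$$e^i_s=\int_t^sD^i_r\,\pi(e^{i'}_r)\,dB^i_r+\delta^{-1/2}\int_t^s\varepsilon(r)\,\zeta^i_{[r]}\,dB^i_r+(\hat M^i_s-M^i_s).$$
The Burkholder–Davis–Gundy and Minkowski inequalities imply $\|\int f\,dB\|_4^2\le K\int\|f_r\|_4^2\,dr$. In particular, $\|M^i_s-M^i_{\lfloor s\rfloor}\|_4\le K\sqrt h$. Using (6) and (7), we obtain for $e=(e^1,e^2)$
$$\|e_s\|_4^2\le K\int_t^s\|e_r\|_4^2\,dr+K\varepsilon(s)^2 .$$
Gronwall's inequality yields
$$\|e_s\|_4\le K\varepsilon(s).\tag{10}$$

### Step 5: The predictions

Let $\tilde X^i$ solve all of party $i$'s equations, starting from $X^i_t$, with $\hat Y^{i'}$ substituted for $Y^{i'}$. Put
$$\tilde\Theta^i_s=\rho^i(\tilde X^i_s,\hat Y^{i'}_s),\qquad\tilde M^i_s=\int_t^s(\tilde\Theta^i_r-\tilde\Theta^i_{[r]})\,dB^i_r .$$
By (2), $\tilde X^i_s$ and $\tilde M^i_s$ are functions of $U_i$, $R_t$ and the messages released strictly before $s$. The variable $\tilde\Theta^i_s$ additionally uses the messages of the first kind released at time $s$. So $\tilde M^i$ and $\tilde\Theta^i$ are admissible predictions.

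Fix $i$ and put $\Delta=\tilde X^i-X^i$. By the Lipschitz bounds and (10), for $t\le r\le s$,
$$\|\Delta_s-\Delta_r\|_4^2\le K\int_r^s\big(\|\Delta_u\|_4^2+\varepsilon(u)^2\big)\,du .$$
Since $\Delta_t=0$, Gronwall's inequality and (6) give
$$\|\Delta_s\|_4\le K\sqrt\delta\,\varepsilon(s),\qquad\|\Delta_s-\Delta_{[s]}\|_4\le K\sqrt\ell\,\varepsilon(s).\tag{11}$$

Let $\Gamma_s=\partial_{x^i}\rho^i(X^i_s,Y^{i'}_s)$. This is a bounded Lipschitz function of finitely many coordinates of $X_s$. Hence $\|\Gamma_s-\Gamma_{[s]}\|_4\le K\sqrt\ell$.

Now apply Taylor's formula to $\tilde\Theta^i_s$. Its linear term $D^i_se^{i'}_s$ cancels against the correction in $\Theta^i_s$, up to an error controlled by $|x-\pi(x)|\le|x|^2$. Therefore
$$G_s:=\tilde\Theta^i_s-\Theta^i_s=\Gamma_s\Delta_s+\eta_s ,$$
where
$$\|\eta_s\|_2\le K\big(\|\Delta_s\|_4^2+\|e_s\|_4^2\big)\le K\varepsilon(s)^2\le K\sqrt\ell\,\varepsilon(s).$$
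Together with (11) and Hölder's inequality, this gives
$$\|G_s\|_2\le K\sqrt\delta\,\varepsilon(s),\qquad\|G_s-G_{[s]}\|_2\le K\sqrt\ell\,\varepsilon(s).\tag{12}$$

### Step 6: The cost

For messages of the first kind, apply Lemma 8 with $Z=B^i$, $\beta=0$ and $\gamma_r=G_{[r]}-G_r$. By (12), their total cost is at most $Kn^2\ell\tau=K\tau^2$.

By Lemma 6 and (12), each message of the second kind costs at most
$$\frac{K\delta\,\varepsilon(r)^2}{\delta^{-1}\varepsilon(r)^2}=K\delta^2 .$$
There are $2n^2$ of these, so their total cost is also at most $K\tau^2$.

Both bounds are uniform in $n$. By (10), $\hat Y_s\to Y_s$ in probability as $n\to\infty$. Lemma 7 gives (3). This completes the proof of Proposition 5, and hence of Theorems 1 and 2. ∎

## 8. Local independence and the counterexample

*Proof of Corollary 3.* Let $F$ be the set of vertices on which $b_v$ depends. Each $u\in F$ has an edge $u\to v$, so $\mu$-separation implies that $A\setminus C$ and $F\setminus C$ are disjoint.

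An open walk from $A\setminus C$ to a vertex $u\in F\setminus C$ would remain open when extended by $u\to v$, because $u$ would then be a non-collider outside $C$. So $C$ $d$-separates $A\setminus C$ and $F\setminus C$.

The drift $\lambda^v_t$ is a function of $X^F_{[0,t]}$, except that in type (a) it may also depend on $U^v$. In that case we regard the part of $U^v$ entering $b_v$ as a separate constant coordinate and a parent of $v$; the $\mu$-separation hypothesis refers to the graph containing this vertex. Theorem 2 on $[0,t']$, for $t<t'\le T$, now gives
$$E[\lambda^v_t\mid X^{A\cup C}_{[0,t']}]=E[\lambda^v_t\mid X^{C}_{[0,t']}].$$
Let $t'\downarrow t$ and use backward martingale convergence. ∎

*Proof of Proposition 4.* We embed a version of Spirtes' static counterexample [16] into an ODE. The graph is
$$1\to3\rightleftarrows4\leftarrow2 .$$
Every walk from $1$ to $2$ uses an edge between $3$ and $4$, whose tail is a non-collider. So $\{3,4\}$ $d$-separates $1$ and $2$.

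Let $\alpha,\beta$ be uniform on $\{0,1\}$ and let $\xi,\eta$ be uniform on $[-1,1]$, all independent. Vertices $1$ and $2$ carry the constant paths $(\alpha,\xi)$ and $(\beta,\eta)$. Put $g(t)=e^{-1/t}$, and let $\chi$ be the projection of $\mathbb R$ onto $[-2,2]$. Vertices $3$ and $4$ carry $x$ and $y$, where $x_0=y_0=0$ and
$$\dot x=g'(t)\Big(\xi+\frac\alpha2\,\chi\big(y/g(t)\big)\Big),\qquad\dot y=g'(t)\Big(\eta+\frac\beta2\,\chi\big(x/g(t)\big)\Big).$$
The drift is zero at $t=0$, and its arguments $\alpha,\beta,\xi,\eta$ are understood to be clipped to $[-1,1]$. It is bounded and continuous. For $0<\gamma<1$,
$$g'(t)\,\big|\chi(y/g(t))-\chi(\bar y/g(t))\big|\le4^{1-\gamma}\,t^{-2}e^{-(1-\gamma)/t}\,|y-\bar y|^\gamma ,$$
which proves the Hölder assertion.

Every solution satisfies $|x_t|,|y_t|\le2g(t)$. For two solutions, the number
$$q=\sup_{0<t\le T}\frac{\max(|x_t-\bar x_t|,\,|y_t-\bar y_t|)}{g(t)}$$
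is therefore finite, and the equations give $q\le q/2$. So the solution is unique. It is $(x_t,y_t)=g(t)\,(u,v)$, where
$$u=\xi+\alpha v/2,\qquad v=\eta+\beta u/2 .$$
Indeed, these equations imply $|u|,|v|\le2$, so $\chi$ is inactive.

Conditioning on the paths $x$ and $y$ is thus conditioning on $(u,v)$. Given $(\alpha,\beta)$, the density of $(u,v)$ on the square $|u|,|v|<1/2$ equals $(1-\alpha\beta/4)/4$. On this event of positive probability, the conditional law of $(\alpha,\beta)$ is proportional to $1-\alpha\beta/4$. This is not a product law. ∎

In this example every Euler scheme has the required conditional independence, by the last assertion of Lemma 6. The schemes converge uniformly, by the Arzelà–Ascoli theorem and uniqueness. Convergence of the Euler scheme alone therefore cannot prove Theorem 2.
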